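\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Orthogonal kernels and universally measurable maps]{CH, random reals, orthogonal kernels, and universally measurable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1983 Mauldin, Preiss and von Weizs\"acker proved, assuming Martin's axiom or the existence of a medial limit, that every orthogonality preserving probability kernel is separated by a universally measurable map. This left open whether an assumption beyond ZFC is needed, and Backs, Jackson and Mauldin later posed the problem for kernels of $\sigma$-finite measures. We show that for probability kernels the answer is independent of ZFC. We define one orthogonality preserving kernel and, using no large cardinals, a model in which no universally measurable map separates it. For $\sigma$-finite kernels the answer is no already under CH. Finally, we show in ZFC that a jointly measurable $\sigma$-finite kernel has a Borel density with respect to a finite kernel. This reduces the problem for such kernels to the probability case.
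\end{abstract}

\maketitle

\section{Introduction and Background}\label{sec:one}

A disintegration starts from a map and produces measures living on its fibers. The inverse problem is to recover the map from the measures. It arises in ergodic decomposition, and also in statistics, where the map is an estimator which finds the parameter from a single observation (see \cite{MPW}, \cite{We}). We begin with the definitions.

Let $X$ and $Y$ be Polish spaces. A \textbf{kernel} is a family $\{\mu_y : y\in Y\}$ of Borel measures on $X$ such that $y\mapsto\mu_y(B)$ is Borel for every Borel $B\subseteq X$. Its mixture operator is given by
\[
T\nu(B)=\int_Y\mu_y(B)\,d\nu(y).
\]

\begin{defn}
A kernel is \textbf{orthogonality preserving} if $T$ takes $\sigma$-finite measures to $\sigma$-finite measures and takes mutually singular $\sigma$-finite measures to mutually singular measures. A map $\phi\colon X\to Y$ \textbf{separates} the kernel if $X\setminus\phi^{-1}(y)$ is $\mu_y$-null for every $y\in Y$.
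\end{defn}

Recall that a set or a map is \textbf{universally measurable} if it is measurable for the completion of every Borel probability measure. Suppose such a map $\phi$ separates a probability kernel, and $\nu$ is a finite measure. If $A$ is Borel and $\nu(A)=0$, then every Borel subset of $\phi^{-1}(A)$ is $T\nu$-null, and hence so is $\phi^{-1}(A)$. It follows that the kernel is orthogonality preserving.

The converse was studied by Mauldin, Preiss and von Weizs\"acker. Their result involves \emph{medial limits}. These are positive linear extensions of the limit to $\ell^\infty$ which are universally measurable on $[0,1]^\omega$ and commute with integration \cite{Me}. Medial limits exist under the continuum hypothesis CH, and more generally under Martin's axiom.

\begin{thm}[\cite{MPW}]\label{MPWthm}
There is an orthogonality preserving probability kernel which no Borel map separates. If there is a medial limit, then every orthogonality preserving probability kernel is separated by a universally measurable map.
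\end{thm}

This leaves the following question. In the generality stated here, it is the closing problem of Backs, Jackson and Mauldin \cite{BJM}.

\begin{prob}\label{mainprob}
Is every orthogonality preserving kernel separated by a universally measurable map?
\end{prob}

Larson \cite{La} showed that medial limits consistently do not exist. This removes the known route to a positive answer, but it does not give a counterexample. Our main result gives one. As usual, $\mathfrak d$ is the least size of a dominating family in $\omega^\omega$.

\begin{thm}\label{main}
If ZFC is consistent, then it is consistent with ZFC that there is an orthogonality preserving probability kernel which no universally measurable map separates. One may have in addition that $\mathfrak d=\aleph_1$ and that the continuum is $\aleph_2$, or is arbitrarily large.

Consequently, for probability kernels the answer to Problem~\ref{mainprob} is independent of ZFC.
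\end{thm}

For the kernel we use, the parameter $y$ is the limit in probability of the observed sequence. Simons \cite{Si} asked whether such limits can be identified by a function of the sequence. \v St\v ep\'an \cite{St} found such a function under CH, and Blackwell \cite{Bl} showed that no Borel function will do. In our model the limit can be identified, and the kernel has a separating map (Proposition~\ref{weaksep}). What fails is the measurability of every such map.

The difficulty is that a separating map has none of the algebraic structure of a medial limit. It is constrained only on one set of full measure for each $\mu_y$, and these sets may be very thin. We show that after a random real is added, these thin sets determine the map on a large family of points governed by a nonmeager filter. A second forcing then adds a measure which this family makes it impossible to accommodate.

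In section~\ref{sec:two}, we show that CH gives a negative answer for $\sigma$-finite kernels. Thus the second part of Theorem~\ref{MPWthm} does not extend to them.

In section~\ref{sec:three}, we define the probability kernel of Theorem~\ref{main}. In section~\ref{sec:four}, we obtain from a random real what we call a special pair of sets. In section~\ref{sec:five}, we introduce a forcing after which no universally measurable set separates a given special pair. In section~\ref{sec:six}, we iterate these two steps and prove Theorem~\ref{main}.

In section~\ref{sec:seven}, we show that for jointly measurable kernels Problem~\ref{mainprob} reduces to the probability case. The same argument answers the question of \cite{BJM} on joint measurability and uniform $\sigma$-finiteness.

Throughout, $\Omega=2^\omega$ and $\lambda$ is the usual product measure on $\Omega$. We let $\Delta$ be the countable subgroup of eventually zero sequences. For forcing we refer to \cite{BJ}, and for descriptive set theory to \cite{Ke}. Stronger conditions are smaller, and Borel objects are identified with their reinterpretations in larger models.

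\section{CH implies the answer is no for $\sigma$-finite kernels}\label{sec:two}

\begin{thm}\label{CHthm}
Assume CH and let $X=Y=\Omega$. There is an orthogonality preserving kernel of purely atomic $\sigma$-finite measures which no $\lambda$-measurable map separates.
\end{thm}

\begin{proof}
Every finite measure on $Y$ is carried by a meager Borel set. So by CH there are meager Borel sets $H_\alpha$, $\alpha<\omega_1$, such that every $\sigma$-finite measure is carried by one of them. Put
\[
Y_{<\alpha}=\bigcup_{\beta<\alpha}H_\beta,\qquad Y_\alpha=H_\alpha\setminus Y_{<\alpha}.
\]
The $Y_\alpha$ partition $Y$. Let $\{B_\alpha:\alpha<\omega_1\}$ list the Borel subsets of $X$.

Call $x$ \emph{typical} for a Borel set $B$ if $(x+\Delta)\cap B$ is empty in case $\lambda(B)=0$, and infinite in case $\lambda(B)>0$. Almost every $x$ is typical for $B$. Indeed, if $\lambda(B)>0$ then $B$ contains infinitely many disjoint sets of positive measure, and the saturation of each under $\Delta$ is conull.

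By Mycielski's theorem, every conull set contains a perfect set whose points are distinct modulo $\Delta$. Such a perfect set is null, since its $\Delta$-translates are disjoint. We may therefore choose such perfect sets $P_\alpha$ recursively, so that each point of $P_\alpha$ is typical for all $B_\beta$ with $\beta\le\alpha$ and lies outside $P_\beta+\Delta$ for all $\beta<\alpha$. Define $e\colon Y\to X$ to agree on $Y_\alpha$ with a homeomorphism of $Y$ onto $P_\alpha$. Let $\mu_y$ be counting measure on $e(y)+\Delta$.

The function $y\mapsto\mu_y(B_\beta)$ is Borel on each $Y_\alpha$ and constant off $Y_{<\beta}$. So we have a kernel. Any two $\sigma$-finite measures are carried by some $Y_{<\gamma}$, and the map $(y,d)\mapsto e(y)+d$ is Borel and one-to-one on $Y_{<\gamma}\times\Delta$. For $\nu$ carried by $Y_{<\gamma}$, the measure $T\nu$ is the image under this map of the product of $\nu$ with counting measure. Thus the kernel is orthogonality preserving.

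Suppose $\phi$ is $\lambda$-measurable and separates the kernel. Then $\phi$ has the value $y$ at every point of $e(y)+\Delta$. For some $i\in\{0,1\}$, the set $\{x:\phi(x)(0)=i\}$ contains a set $B_\beta$ of positive measure. If $y\notin Y_{<\beta}$ then $e(y)+\Delta$ meets $B_\beta$, so $y(0)=i$. Hence $\{y:y(0)\neq i\}$ is meager, a contradiction.
\end{proof}

\section{Construction of an orthogonality preserving probability kernel}\label{sec:three}

In sections \ref{sec:three} through \ref{sec:six}, let $Y=2^\omega$ and $X=(2^{<\omega})^\omega$, where the set $2^{<\omega}$ of finite binary strings is discrete. We say that strings $s_j$ \emph{converge} to $y\in Y$ if each initial segment of $y$ is an initial segment of all but finitely many $s_j$.

A \textbf{template} is a sequence $\tau=(\tau_k)_{k\in\omega}$, each of whose terms is either a string or a natural number. We regard these as two disjoint kinds of symbols. The templates form a Polish space. For $y\in Y$ define $\tau[y]\in X$ by
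\[
\tau[y]_k=\begin{cases}\tau_k,&\text{if $\tau_k$ is a string,}\\ y\res\tau_k,&\text{if $\tau_k$ is a number.}\end{cases}
\]
The map $(\tau,y)\mapsto\tau[y]$ is continuous. Call a Borel probability measure $\theta$ on the templates \textbf{admissible} if for every $j$,
\[
\lim_{k\to\infty}\theta\{\tau:\tau_k\text{ is a number and }\tau_k\ge j\}=1.
\]
The admissible measures form an uncountable Borel set $\Theta$. Fix any Borel isomorphism $y\mapsto(m(y),\theta_y)$ of $Y$ onto $\{0,1\}\times\Theta$, and define
\begin{equation}\label{kernel}
\mu_y(B)=\theta_y\{\tau:\tau[y]\in B\}.
\end{equation}
This is a probability kernel by \cite[17.25]{Ke}. As in Blackwell's argument \cite{Bl}, a sample reports the truth except at random places, where it may say anything. Here the truth it reports is a code for the law of those places and of what is written there.

\begin{prop}\label{OP}
The kernel \eqref{kernel} is orthogonality preserving.
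\end{prop}

\begin{proof}
Let $\varepsilon(y,j,k)$ be the $\mu_y$-measure of the set of $x$ such that $y\res j$ is not an initial segment of $x_k$. By admissibility,
\begin{equation}\label{inprob}
\forall y\ \forall j\quad\lim_{k\to\infty}\varepsilon(y,j,k)=0.
\end{equation}
Given $\sigma$-finite measures $\nu_0$ and $\nu_1$, choose a probability measure $\nu$ with $\nu_0,\nu_1\ll\nu$. By dominated convergence there are $k_j$ with $\int\varepsilon(y,j,k_j)\,d\nu(y)\le2^{-j}$. Let $\psi(x)$ be the limit of the strings $x_{k_j}$ when it exists, and a fixed point of $Y$ otherwise. Then $\psi$ is Borel. By the Borel--Cantelli lemma, $\mu_y(\psi^{-1}(y))=1$ for $\nu$-a.e.\ $y$.

Hence $T\nu_i(\psi^{-1}(A))=\nu_i(A)$ for every Borel $A$. So $T\nu_i$ is $\sigma$-finite, and $\nu_0\perp\nu_1$ implies $T\nu_0\perp T\nu_1$.
\end{proof}

We say that $U\subseteq X$ \textbf{splits} the kernel if $U$ is $\mu_y$-null whenever $m(y)=0$, and $X\setminus U$ is $\mu_y$-null whenever $m(y)=1$. If a universally measurable map $\phi$ separates the kernel, then $\phi^{-1}(\{y:m(y)=1\})$ is a universally measurable set which splits it. We will show that consistently there is no such set.

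\section{Construction of a ``special'' pair from a random real}\label{sec:four}

By a \textbf{nonmeager P-filter} we mean a filter $\sF$ on $\omega$ which contains the cofinite sets and has the following properties.
\begin{enumerate}
\item[(F1)] Given countably many members of $\sF$, some member of $\sF$ is almost contained in each of them.
\item[(F2)] Given $m_0<m_1<\cdots$, some member of $\sF$ is disjoint from infinitely many of the intervals $[m_i,m_{i+1})$.
\end{enumerate}

\begin{defn}
A template $\tau$ is an \textbf{$\sF$-template} if the set $A=\{k:\tau_k\text{ is a number}\}$ belongs to $\sF$ and $\tau_k\to\infty$ along $A$. A pair $(R_0,R_1)$ of subsets of $X$ is \textbf{special} for $\sF$ if for every $\sF$-template $\tau$ and each $i\in\{0,1\}$ there is $y\in Y$ with $\tau[y]\in R_i$.
\end{defn}

Let $V$ be a model of ZFC containing a code for the isomorphism $y\mapsto(m(y),\theta_y)$, and let $\rho\in\Omega$ be random over $V$. Call a Borel function $a\colon\Omega\to\mathcal P(\omega)$ \emph{heavy} if $\lambda\{z:k\in a(z)\}\to1$ as $k\to\infty$. In $V[\rho]$ define
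\[
\sF_\rho=\{a(\rho):a\text{ is heavy and coded in }V\}.
\]
This definition is in the spirit of Solovay's method of extending measures to random extensions \cite{So}. Also in $V[\rho]$, let $R_i$ be the set of $x\in X$ for which there is $y\in Y\cap V$ with $m(y)=i$ such that $x$ lies in every Borel set of $\mu_y$-measure one coded in $V$.

\begin{thm}\label{specialthm}
In $V[\rho]$, the family $\sF_\rho$ is a nonmeager P-filter and $(R_0,R_1)$ is special for it.
\end{thm}

\begin{proof}
We use three standard facts about random forcing. It is ccc. Every real of $V[\rho]$ is the value at $\rho$ of a Borel function coded in $V$. Every member of $\omega^\omega\cap V[\rho]$ is bounded by one in $V$.

The pointwise intersection of two heavy functions is heavy, and so is the union of a heavy function with any Borel function. A heavy function has infinite values almost everywhere. So $\sF_\rho$ is a filter, and it clearly contains the cofinite sets.

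For (F1), by the ccc it is enough to consider the sets $a_j(\rho)$, where $(a_j)\in V$ is a sequence of heavy functions. Choose $n_j\to\infty$ such that $\lambda\{z:k\notin a_j(z)\}\le2^{-j}$ for $k\ge n_j$. Put
\[
a(z)=\{k:\forall j\ (n_j\le k\Rightarrow k\in a_j(z))\}.
\]
Then $\lambda\{z:k\notin a(z)\}\le\sum_{j\,:\,n_j\le k}\lambda\{z:k\notin a_j(z)\}$, which tends to $0$ by dominated convergence. So $a$ is heavy, and $a(\rho)$ is almost contained in each $a_j(\rho)$.

For (F2), let $(m_i)\in V[\rho]$ be increasing. By boundedness there is a partition $(I_n)\in V$ of $\omega$ into finite intervals, each containing some $[m_i,m_{i+1})$. In $V$ choose clopen sets $C_n$ with $\lambda(C_n)\to0$ such that every point lies in infinitely many of them. The function $a(z)=\bigcup\{I_n:z\notin C_n\}$ is heavy, and $a(\rho)$ misses infinitely many $I_n$.

Finally, let $\tau$ be an $\sF_\rho$-template and let $i\in\{0,1\}$. Choose Borel functions $t$ and $a$ in $V$, with $a$ heavy, such that $\tau=t(\rho)$ and $a(\rho)=\{k:\tau_k\text{ is a number}\}$. Consider the set of $z$ such that $t(z)_k$ is a number for all $k\in a(z)$ and tends to infinity along $a(z)$. It is a Borel set coded in $V$, and it contains $\rho$. Off this set redefine $t(z)$ to be the template $(0,1,2,\dots)$. For each $j$ we now have
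\begin{multline*}
\lambda\{z:t(z)_k\text{ is not a number}\ge j\}\\
\le\lambda\{z:k\notin a(z)\}+\lambda\{z:k\in a(z)\text{ and }t(z)_k<j\}.
\end{multline*}
The first term on the right tends to $0$ because $a$ is heavy. The second does because each $z$ lies in only finitely many of the sets concerned.

So $\theta=\lambda\circ t^{-1}$ is an admissible measure in $V$. Take $y\in Y\cap V$ with $(m(y),\theta_y)=(i,\theta)$. If $B$ is coded in $V$ and $\mu_y(B)=1$, then $\{z:t(z)[y]\in B\}$ is a conull Borel set coded in $V$. It contains $\rho$, so $\tau[y]\in B$. Thus $\tau[y]\in R_i$.
\end{proof}

We will use (F1) and (F2) through the following well-known property of the P-filter game (see \cite{Laf}). We include the short proof.

\begin{lem}\label{game}
Let $\sF$ be a nonmeager P-filter, and let $\sigma$ assign a member of $\sF$ to each finite sequence of finite subsets of $\omega$. Then there are finite sets $s_n\subseteq\sigma(s_0,\dots,s_{n-1})$ with $\bigcup_ns_n\in\sF$.
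\end{lem}

\begin{proof}
Take $A\in\sF$ almost contained in every value of $\sigma$. Choose $m_0<m_1<\cdots$ so that $A\setminus m_{i+1}\subseteq\sigma(\bar s)$ whenever $\bar s$ is a sequence of at most $i$ subsets of $m_i$. After shrinking $A$, we may assume that it misses the intervals $[m_{i_n},m_{i_n+1})$ for some $i_0<i_1<\cdots$. Put $s_n=A\cap[m_{i_n+1},m_{i_{n+1}})$. The sets $s_0,\dots,s_{n-1}$ are subsets of $m_{i_n}$ and $n\le i_n$, so $s_n\subseteq\sigma(s_0,\dots,s_{n-1})$. Also $\bigcup_ns_n=A\setminus m_{i_0}$.
\end{proof}

\section{A forcing which makes a special pair inseparable}\label{sec:five}

Fix a nonmeager P-filter $\sF$ in the ground model $V$. We define a forcing which adds a continuous map $g\colon\Omega\to X$. It is related to Grigorieff's forcing \cite{Gr}, versions of which were used by Shelah \cite{Sh} to destroy P-points and by Mekler \cite{Mek} to destroy measures with the additive property. The idea of adding a continuous function with prescribed behavior on a nonnull set of old points appears, with a different forcing, in Ros\l anowski and Shelah \cite{RS}.

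A \textbf{pattern} is a pair $p=((k_n)_{n\in\omega},\pi)$, where $0=k_0<k_1<\cdots$ and
\[
\pi\colon2^{<\omega}\to2^{<\omega}\cup\{*\}.
\]
We think of $\pi$ as labelling each node of the binary tree by a string or a star. The $k_n$ are the \emph{cuts} of $p$. The nodes $t$ with $k_n\le|t|<k_{n+1}$ form its $n$th \emph{block}.

An \textbf{instance} of $p$ is a function $h\colon2^{<\omega}\to2^{<\omega}$ obtained from $\pi$ as follows. For each $n$ and each $c\in2^n$, choose one string of length at most $n$. Write it in place of the star at every starred node of the $n$th block which extends $c$.

The set $[p]$ of instances is closed in the product topology. The choices in different blocks are independent, so instances can be spliced together at cuts. There are at most
\[
b_n=\prod_{i<n}2^{(i+1)2^i}
\]
ways to fill in the first $n$ blocks. This bound does not depend on $p$.

\begin{defn}
The forcing $Q(\sF)$ consists of the patterns $p=((k_n),\pi)$ for which there is $F\in\sF$ such that
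\begin{equation}\label{cond}
\text{for $\lambda$-a.e.\ $z\in\Omega$,}\quad\pi(z\res k)=*\ \text{ for all but finitely many }k\in F.
\end{equation}
We put $q\le p$ if $[q]\subseteq[p]$.
\end{defn}

If $p$ is a condition and $\gamma\colon2^{<l}\to2^{<\omega}$, let $\gamma\cat p$ be the condition obtained by replacing the labels on $2^{<l}$ by those of $\gamma$. Its instances are exactly the instances of $p$ with the same replacement made. Hence $q\le p$ implies $\gamma\cat q\le\gamma\cat p$. If $l$ is a cut of $p$ and $h\in[p]$, then $(h\res2^{<l})\cat p\le p$.

It follows that a generic filter assigns a unique string $h(t)$ to every node $t$. The \textbf{generic map} is the continuous map $g\colon\Omega\to X$ given by $g(z)_k=h(z\res k)$.

\begin{lem}\label{fusion}
Let $p\in Q(\sF)$, and let $D_n$, $n\in\omega$, be dense open sets. There are $q\le p$ and sets $E_n\subseteq D_n$ with $|E_n|\le b_n$ such that each $E_n$ is predense below $q$. If $N\prec H(\chi)$ contains $\sF$, $p$ and each $D_n$, then we may take $E_n\subseteq N$.
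\end{lem}

\begin{proof}
We describe a construction which depends on a sequence $s_0,s_1,\dots$ of finite subsets of $\omega$. At the start of stage $n$ we have a condition $r_n$, the cuts $0=l_0<\dots<l_n$ of $q$, and the labels of $q$ on $2^{<l_n}$. Let $\Gamma_n$ be the set of ways to fill in these $n$ blocks of $q$, so that $|\Gamma_n|\le b_n$. We begin with $r_0=p$ and $\Gamma_0=\{\emptyset\}$.

We first find $r_{n+1}$ such that
\begin{equation}\label{step}
\forall\gamma\in\Gamma_n\quad\gamma\cat r_{n+1}\le\gamma\cat r_n\ \text{ and }\ \gamma\cat r_{n+1}\in D_n.
\end{equation}
List $\Gamma_n$ as $\gamma_1,\dots,\gamma_u$. Put $r^0=r_n$ and choose successively $r^i\le\gamma_i\cat r^{i-1}$ in $D_n$. For every $\gamma\in\Gamma_n$ we have $\gamma\cat r^i\le\gamma\cat r^{i-1}$. Also $\gamma_i\cat r^i$ has the same instances as $r^i$. So $r_{n+1}=r^u$ satisfies \eqref{step}. If $N$ is given, we make these finitely many choices in $N$.

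Let $\pi$ be the labelling of $r_{n+1}$, and let $F\in\sF$ witness \eqref{cond} for it. Choose a cut $l'\ge l_n$ of $r_{n+1}$, of index at least $n$, so large that the set
\[
Z_n=\{z:\pi(z\res k)\ne*\text{ for some }k\in F\setminus l'\}
\]
has measure at most $2^{-n}$. Put $\sigma(s_0,\dots,s_{n-1})=F\setminus l'$. Given $s_n$, let $l_{n+1}$ be a cut of $r_{n+1}$ greater than $l'$ and greater than every member of $s_n$. Label the nodes of $q$ with length in $[l_n,l')$ according to some fixed instance of $r_{n+1}$. Label those with length in $[l',l_{n+1})$ according to $\pi$. This completes stage $n$.

The levels in $[l',l_{n+1})$ make up whole blocks of $r_{n+1}$, all of index at least $n$. So any way of filling in the $n$th block of $q$ fills in these blocks legitimately. Splicing at the cuts $l'$ and $l_{n+1}$, we get
\begin{equation}\label{splice}
\gamma'\cat r_{n+1}\le\gamma\cat r_{n+1}\quad\text{whenever $\gamma'\in\Gamma_{n+1}$ extends $\gamma\in\Gamma_n$.}
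\end{equation}

By Lemma~\ref{game} we can choose the $s_n$ so that $s_n\subseteq\sigma(s_0,\dots,s_{n-1})$ and $\bigcup_ns_n\in\sF$. Let $q$ be the resulting pattern. If $z\notin Z_n$, then $q$ has a star at $z\res k$ for every $k\in s_n$. Almost every $z$ lies in only finitely many $Z_n$. So $\bigcup_ns_n$ witnesses that $q$ is a condition.

Let $h\in[q]$ and put $\gamma_n=h\res2^{<l_n}\in\Gamma_n$. By \eqref{step} and \eqref{splice},
\[
[p]=[\gamma_0\cat r_0]\supseteq[\gamma_0\cat r_1]\supseteq[\gamma_1\cat r_1]\supseteq[\gamma_1\cat r_2]\supseteq\cdots.
\]
These sets are closed and nonempty, and the members of $[\gamma_n\cat r_n]$ agree with $h$ on $2^{<l_n}$. So $h$ belongs to all of them. Thus $q\le p$, and every instance of $q$ which extends $\gamma\in\Gamma_n$ is an instance of $\gamma\cat r_{n+1}$.

Put $E_n=\{\gamma\cat r_{n+1}:\gamma\in\Gamma_n\}$. Given $q'\le q$, take $h\in[q']$ and a cut $l\ge l_n$ of $q'$. Then $(h\res2^{<l})\cat q'$ is below both $q'$ and a member of $E_n$. So $E_n$ is predense below $q$.
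\end{proof}

\begin{cor}\label{cover}
The forcing $Q(\sF)$ is proper and $\omega^\omega$-bounding, and it forces the following.
\begin{enumerate}
\item For each rational $\varepsilon>0$, every open subset of $\Omega$ of measure less than $\varepsilon$ is contained in an open set of measure less than $\varepsilon$ coded in $V$.
\item Every null subset of $\Omega$ is contained in a null Borel set coded in $V$.
\end{enumerate}
\end{cor}

\begin{proof}
For properness, apply Lemma~\ref{fusion} to a list of the dense open sets of a countable model $N$. For bounding, let $D_n$ consist of the conditions deciding the $n$th value of a given name.

For (1), suppose $p$ forces that $\dot O$ is open of measure less than $\varepsilon$. An open set is an increasing union of clopen sets. So after strengthening $p$, we have a clopen set $C$, a number $\delta>0$ with $\lambda(C)+2\delta<\varepsilon$, and names $\dot C_n$ for clopen sets of measure at most $\delta2^{-n}/b_n$, such that
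\[
p\Vdash\dot O\subseteq C\cup\bigcup_n\dot C_n.
\]
Apply Lemma~\ref{fusion}, with $D_n$ the set of conditions deciding $\dot C_n$. Let $O$ be the union of $C$ and of all the values which members of $E_n$ give to $\dot C_n$, for $n\in\omega$. Then $\lambda(O)\le\lambda(C)+2\delta<\varepsilon$ and $q\Vdash\dot O\subseteq O$.

For (2), let $Z$ be null in the extension. By (1), the null set $Z+\Delta$ lies in an open set $O$ coded in $V$ with $\lambda(O)<1$. Then $Z\subseteq\bigcap_{d\in\Delta}(O+d)$, and this intersection is null by the zero-one law.
\end{proof}

Although the forcing adds no essentially new null sets, it leaves us free to prescribe the value of $g$ at almost any one old point. This is the key to the next theorem.

\begin{thm}\label{insep}
Let $(R_0,R_1)\in V$ be special for $\sF$. Then $Q(\sF)$ forces that each of the sets
\[
S_i=\{z\in\Omega\cap V:g(z)\in R_i\},\qquad i=0,1,
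\]
has outer measure one.
\end{thm}

\begin{proof}
Suppose not. By Corollary~\ref{cover} there are $i$, a condition $q=((k_n),\pi)$, and an open set $O$ in $V$ such that $\lambda(O)<1$ and $q\Vdash S_i\subseteq O$. Let $F$ witness \eqref{cond} for $q$. In $V$ choose $z\notin O$ such that $\pi(z\res k)=*$ for all but finitely many $k\in F$. Define a template by
\[
\tau_k=\begin{cases}\pi(z\res k),&\text{if }\pi(z\res k)\ne*,\\ n,&\text{if }\pi(z\res k)=*\text{ and }k_n\le k<k_{n+1}.\end{cases}
\]
This is an $\sF$-template, so there is $y\in Y\cap V$ with $\tau[y]\in R_i$.

Let $q'$ be obtained from $q$ as follows. For each $n$, write $y\res n$ at all the starred nodes of the $n$th block which extend $z\res n$. Then $[q']\subseteq[q]$. If $z'\ne z$, then $z'\res n=z\res n$ for only finitely many $n$, so only finitely many labels along $z'$ have changed. Hence $F$ witnesses that $q'$ is a condition.

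The label of $q'$ at $z\res k$ is $\tau[y]_k$ for every $k$. So $q'$ forces $g(z)=\tau[y]\in R_i$, that is, $z\in S_i$. This contradicts $z\notin O$.
\end{proof}

\section{It is consistent that the answer is no for probability kernels}\label{sec:six}

We must keep the sets $S_i$ of outer measure one through the rest of an iteration. For this we use a standard preservation theorem, which we state in full.

Let $\mathbf C$ be the set of sequences $f$ of clopen subsets of $\Omega$ with $\lambda(f(k))\le2^{-k}$ for all $k$. Write $f\sqsubseteq_nz$ if $z\notin f(k)$ for all $k\ge n$. A point $z$ is random over a countable model $N$ exactly when each $f\in\mathbf C\cap N$ satisfies $f\sqsubseteq_nz$ for some $n$. A decreasing sequence $(p_n)$ of conditions \emph{interprets} a name $\dot f$ as $f^*$ if $p_n\Vdash\dot f\res n=f^*\res n$ for all $n$.

\begin{defn}\label{presdef}
A proper forcing $P$ \textbf{preserves $\sqsubseteq$} if the following holds for large $\chi$. Suppose that
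\begin{enumerate}
\item $N\prec H(\chi)$ is countable, $P\in N$, and $z$ is random over $N$,
\item $\dot f_1,\dots,\dot f_u\in N$ are names for members of $\mathbf C$, and a decreasing sequence $(p_n)\in N$ interprets them as $f_1^*,\dots,f_u^*$,
\item $f_i^*\sqsubseteq_{n_i}z$ for $i=1,\dots,u$.
\end{enumerate}
Then some $N$-generic $q\le p_0$ forces that $z$ is random over $N[G]$ and that $\dot f_i\sqsubseteq_{n_i}z$ for $i=1,\dots,u$.
\end{defn}

\begin{thm}[Judah and Shelah; see {\cite[\S\S6.1, 6.3]{BJ}} and \cite{Go}]\label{presthm}
A countable support iteration of proper forcings which preserve $\sqsubseteq$ also preserves $\sqsubseteq$.
\end{thm}

The next two lemmas are standard, except for the case of $Q(\sF)$.

\begin{lem}\label{iterands}
Random forcing and the forcings $Q(\sF)$ preserve $\sqsubseteq$.
\end{lem}

\begin{proof}
In the situation of Definition~\ref{presdef}, let $\dot O_n$ name $\bigcup_{i\le u}\bigcup_{k\ge n}\dot f_i(k)$. Its measure is at most $u2^{1-n}$. If a condition below $p_n$ forces $z\notin\dot O_n$, then it forces $\dot f_i\sqsubseteq_{n_i}z$ for all $i$.

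Consider random forcing. Let $\psi_n(w)$ be the conditional probability, given $p_n$, that $w\in\dot O_n$. By Fubini's theorem $\int\psi_n\,d\lambda\le u2^{1-n}$. So $\{w:\forall n\ \psi_n(w)=1\}$ is a null set coded in $N$, and $\psi_n(z)<1$ for some $n$. Hence some $q\le p_n$ forces $z\notin\dot O_n$. Every condition is $N$-generic, and by Fubini's theorem again it forces that $z$ is random over $N[G]$.

Now consider $Q(\sF)$. By Corollary~\ref{cover}(1), there are in $N$ sequences of conditions $q_n\le p_n$ and of open sets $O_n$ such that $\lambda(O_n)\to0$ and $q_n\Vdash\dot O_n\subseteq O_n$. Choose $n$ with $z\notin O_n$, and let $q\le q_n$ be $N$-generic. By Corollary~\ref{cover}(2) and genericity, $q$ forces that each null set coded in $N[G]$ is contained in a null set coded in $N$. So it forces that $z$ is random over $N[G]$.
\end{proof}

\begin{lem}\label{outer}
If $P$ preserves $\sqsubseteq$ and $S\subseteq\Omega$ has outer measure one, then $P$ forces that $S$ has outer measure one.
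\end{lem}

\begin{proof}
Otherwise there are a condition $p_0$, a clopen set $C$, a number $n$ with $\lambda(C)+2^{1-n}<1$, and a name $\dot f$ for a member of $\mathbf C$ such that
\[
p_0\Vdash S\subseteq C\cup\bigcup_{k\ge n}\dot f(k).
\]
Choose a sequence $(p_j)$ starting at $p_0$ which interprets $\dot f$ as some $f^*$, and a countable $N$ containing these objects. Since $S$ has outer measure one, it has a point $z$ which is random over $N$ and lies outside $C\cup\bigcup_{k\ge n}f^*(k)$. Some $q\le p_0$ forces $\dot f\sqsubseteq_nz$, a contradiction.
\end{proof}

Now let $V$ satisfy CH. Define a countable support iteration of length $\omega_2$, writing $W_\alpha=V[G_\alpha]$ for the intermediate models and $W=W_{\omega_2}$. At each even stage $\alpha$, add a random real $\rho_\alpha$ over $W_\alpha$. At stage $\alpha+1$, force with $Q(\sF_{\rho_\alpha})$, where the filter is defined as in section~\ref{sec:four} over the model $W_\alpha$.

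The iterands are proper, $\omega^\omega$-bounding, and of size continuum. So the following standard facts apply (see \cite{BJ}, \cite{Sh}).
\begin{itemize}
\item Cardinals are preserved, and $W_\alpha$ satisfies CH for $\alpha<\omega_2$.
\item If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $W_\alpha$ lies in some $W_\beta$ with $\beta<\alpha$.
\item $W$ is an extension of each $W_\alpha$ by a countable support iteration of the remaining iterands.
\item The iteration is $\omega^\omega$-bounding, so $W$ satisfies $\mathfrak d=\aleph_1$. It also satisfies $2^{\aleph_0}=\aleph_2$.
\end{itemize}

\begin{thm}\label{model}
In $W$, no universally measurable set splits the kernel \eqref{kernel}.
\end{thm}

\begin{proof}
Suppose $U\in W$ splits the kernel. For each $y\in Y$ choose a code for a Borel set $B_y$ with $\mu_y(B_y)=1$, such that $B_y\subseteq U$ if $m(y)=1$ and $B_y\cap U=\emptyset$ if $m(y)=0$.

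Each $W_\beta$ with $\beta<\omega_2$ has only $\aleph_1$ reals. So by closing off we find $\alpha<\omega_2$ of cofinality $\omega_1$ such that $B_y$ is coded in $W_\alpha$ for every $y\in Y\cap W_\alpha$. We may take $\alpha$ so large that the isomorphism defining the kernel is coded in $W_\alpha$. Note that $\alpha$ is even.

Let $(R_0,R_1)\in W_{\alpha+1}$ be the pair defined in section~\ref{sec:four} from $W_\alpha$ and $\rho_\alpha$. The statement $\mu_y(B_y)=1$ is absolute. So each point of $R_i$ lies in some $B_y$ with $m(y)=i$. Therefore
\[
R_1\subseteq U\quad\text{and}\quad R_0\cap U=\emptyset.
\]

By Theorem~\ref{specialthm} this pair is special for $\sF_{\rho_\alpha}$. Let $g\in W_{\alpha+2}$ be the generic map added at stage $\alpha+1$. By Theorem~\ref{insep}, in $W_{\alpha+2}$ there are sets $S_0$ and $S_1$ of outer measure one with $g(S_i)\subseteq R_i$. By Theorem~\ref{presthm} and Lemmas \ref{iterands} and \ref{outer}, applied in $W_{\alpha+2}$ to the rest of the iteration, they still have outer measure one in $W$.

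Thus $g^{-1}(U)$ and its complement both have outer measure one. So $U$ is not measurable for the probability measure $\lambda\circ g^{-1}$.
\end{proof}

The conclusion persists when the continuum is enlarged by random reals.

\begin{prop}\label{large}
In any extension of $W$ by a measure algebra, no universally measurable set splits the kernel \eqref{kernel} defined in $W$.
\end{prop}

\begin{proof}
Suppose some condition forces that $\dot U$ is such a set. Restricting to this condition, we may assume that it is the largest one. Let $\mathbb P$ be the probability on the algebra. In $W$ define $f\colon X\to[0,1]$ by $f(x)=\mathbb P([\![x\in\dot U]\!])$.

Let $\mu\in W$ be a Borel probability measure on $X$. There are names $\dot B_0,\dot B_1$ for Borel sets such that $\dot B_0\subseteq\dot U\subseteq\dot B_1$ and $\mu(\dot B_1\setminus\dot B_0)=0$ are forced. These sets are the sections, at a single random real, of Borel sets coded in $W$. So the functions $f_i(x)=\mathbb P([\![x\in\dot B_i]\!])$ are Borel, and by Fubini's theorem $\int f_i\,d\mu$ is the expected value of $\mu(\dot U)$. Since $f_0\le f\le f_1$, the function $f$ is $\mu$-measurable and has the same integral.

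Thus $f$ is universally measurable. Taking $\mu=\mu_y$, we see that $f=m(y)$ holds $\mu_y$-almost everywhere. So $\{x:f(x)>1/2\}$ splits the kernel in $W$, contrary to Theorem~\ref{model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The kernel \eqref{kernel} is orthogonality preserving in every model, by Proposition~\ref{OP}. By Theorem~\ref{model} and the last paragraph of section~\ref{sec:three}, no universally measurable map separates it in $W$. By Proposition~\ref{large} the same holds after adding any number of random reals, and this keeps $\mathfrak d=\aleph_1$. On the other hand, under CH the answer for probability kernels is yes, by Theorem~\ref{MPWthm}.
\end{proof}

In these models the kernel does have separating maps. The argument should be compared with the construction in \cite{St}.

\begin{prop}\label{weaksep}
If $\mathfrak d=\aleph_1$, then some map separates the kernel \eqref{kernel}.
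\end{prop}

\begin{proof}
Let $\{f_\alpha:\alpha<\omega_1\}$ be a dominating family of strictly increasing functions. Put $\phi(x)=\lim_jx_{f_\alpha(j)}$ for the least $\alpha$ such that this limit exists, and define $\phi(x)$ arbitrarily if there is no such $\alpha$.

Fix $y$. By \eqref{inprob} there is $\alpha$ with $\sum_j\varepsilon(y,j,f_\alpha(j))<\infty$. Then $x_{f_\alpha(j)}$ converges to $y$ for $\mu_y$-a.e.\ $x$. For each of the countably many $\beta<\alpha$, a subsequence of $x_{f_\beta(j)}$ converges to $y$ almost surely, so the whole sequence almost surely has no other limit. Hence $\phi(x)=y$ for $\mu_y$-a.e.\ $x$.
\end{proof}

The random reals in the iteration make the cofinality of the null ideal large. This suggests the following question.

\begin{prob}
Suppose the null ideal has a base of size $\aleph_1$. Is every orthogonality preserving probability kernel separated by a universally measurable map?
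\end{prob}

\section{Joint measurability reduces the problem to probability kernels}\label{sec:seven}

In this section $X$ and $Y$ are again arbitrary Polish spaces, and we work in ZFC. Let $\sK(X)$ be the space of compact subsets of $X$. Following \cite{BJM}, we say that a kernel is \textbf{jointly measurable} if $(y,K)\mapsto\mu_y(K)$ is Borel on $Y\times\sK(X)$.

We will use the dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. There is a graph $G_0$ on $2^\omega$ whose connected components are dense and which has no countable Borel coloring. Every analytic graph on a Polish space either has a countable Borel coloring or admits a continuous homomorphism from $G_0$.

\begin{thm}\label{density}
Let $\{\mu_y:y\in Y\}$ be a jointly measurable kernel of $\sigma$-finite measures. Then there are a kernel $\{\kappa_y:y\in Y\}$ of finite measures and a Borel function $f\colon Y\times X\to[0,\infty)$ such that $d\mu_y=f(y,\cdot)\,d\kappa_y$ for every $y$.
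\end{thm}

\begin{proof}
Embed $X$ as a $G_\delta$ set in a compact metric space. Let $\sM$ be the compact space of measures of mass at most one on this larger space. The variation norm is lower semicontinuous on differences of members of $\sM$.

Write $\mu_y|K$ for the restriction of $\mu_y$ to $K\in\sK(X)$. On the Borel set where $\mu_y(K)<\infty$, this is a Borel function of $(y,K)$, because $\mu_y(K\cap L)$ is Borel in $(y,K)$ for each closed $L$. So
\[
D=\left\{\left(y,\frac{\mu_y|K}{1+\mu_y(K)}\right):y\in Y,\ K\in\sK(X),\ \mu_y(K)<\infty\right\}
\]
is an analytic subset of $Y\times\sM$. Each section $D_y$ is separable in norm, since $L^1(\mu_y)$ is separable.

Fix $\varepsilon>0$. Join $(y,\alpha)$ to $(y,\beta)$ when $\alpha,\beta\in D_y$ and $\|\alpha-\beta\|>\varepsilon$. This is an analytic graph on $Y\times\sM$. A continuous homomorphism from $G_0$ would have a first coordinate which is constant on components, and hence constant. But the graph has a countable Borel coloring on each fiber $\{y\}\times\sM$, because $D_y$ is covered by countably many closed balls of radius $\varepsilon/2$. So there is no such homomorphism, and the whole graph has a countable Borel coloring. Thus $D$ is a countable union of analytic sets $A$ whose sections have norm diameter at most $\varepsilon$.

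For such a set $A$, we find a Borel map $y\mapsto\alpha_y$ with $\|\alpha_y-\alpha\|\le\varepsilon$ for all $\alpha\in A_y$. Let $(O_i)$ be a basis for $\sM$, and let $C_i=\{y:A_y\cap O_i=\emptyset\}$, a coanalytic set. The set
\[
B=\{(y,\beta):\exists\alpha\in A_y\ \|\alpha-\beta\|>\varepsilon\}
\]
is analytic. By lower semicontinuity $B_y$ misses the closure of $A_y$, so $B\subseteq\bigcup_iC_i\times O_i$. By Novikov's separation theorem \cite[28.5]{Ke}, $B$ is covered by Borel sets $B_i\subseteq C_i\times O_i$. Separating the projection of $B_i$ from $Y\setminus C_i$, we get Borel sets $Y_i\subseteq C_i$ with $B\subseteq\bigcup_iY_i\times O_i$. The complement of this union is Borel, has compact sections, contains $A$, and misses $B$. By \cite[28.8]{Ke} it has a Borel projection and a Borel uniformization. This uniformization, extended by $0$, is the required map.

Doing this for all $A$ and for $\varepsilon=1,1/2,1/3,\dots$, we obtain Borel maps $y\mapsto\alpha_y^i$, $i\in\omega$, such that $D_y$ lies in the norm closure of $\{\alpha_y^i:i\in\omega\}$. Let $\kappa_y$ be the restriction to $X$ of $\sum_i2^{-i}\alpha_y^i$. Every member of $D_y$ is absolutely continuous with respect to $\kappa_y$. Since $\mu_y$ is carried by countably many compact sets of finite measure, $\mu_y\ll\kappa_y$.

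It remains to choose the densities. Recall that a finite kernel which is absolutely continuous with respect to another has a jointly Borel density, by the martingale convergence theorem. In particular the lattice infimum $\wedge$ is a Borel operation on finite measures. For each $y$ there is an increasing sequence $(K_j)$ in $\sK(X)$ with $\mu_y(K_j)<\infty$ and $\kappa_y(X\setminus K_j)\to0$. For every such sequence and every $n$,
\[
\mu_y\wedge n\kappa_y=\lim_j\,(\mu_y|K_j)\wedge n\kappa_y.
\]
So the map $y\mapsto\mu_y\wedge n\kappa_y$ has an analytic graph, and is therefore Borel. Let $f_n$ be a jointly Borel density for it with respect to $\kappa_y$. Then $\sup_nf_n(y,\cdot)$ is a density of $\mu_y$, and it is finite $\kappa_y$-almost everywhere since $\mu_y$ is $\sigma$-finite. Let $f=\sup_nf_n$ where this is finite, and $f=0$ elsewhere.
\end{proof}

\begin{cor}
For jointly measurable kernels of $\sigma$-finite measures, the answer to Problem~\ref{mainprob} is yes if there is a medial limit. It is therefore independent of ZFC.
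\end{cor}

\begin{proof}
Discard the Borel set of $y$ with $\mu_y=0$, and normalize the measures $\min(f(y,\cdot),1)\,d\kappa_y$. We obtain a probability kernel with the same null sets as the given one. The mixtures of the two kernels also have the same null sets, so Theorem~\ref{MPWthm} applies. Probability kernels are jointly measurable \cite{BJM}, so Theorem~\ref{main} gives the independence.
\end{proof}

Suppose that a Borel map $\phi$ separates the kernel, as is the case for a disintegration. The kernel is \emph{uniformly $\sigma$-finite} if there are countably many Borel sets $B_n$, each of finite measure for every $\mu_y$, whose union carries every $\mu_y$. It is shown in \cite{BJM} that this implies joint measurability, and the converse is asked there.

\begin{cor}
A disintegration into $\sigma$-finite measures is uniformly $\sigma$-finite if and only if it is jointly measurable.
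\end{cor}

\begin{proof}
Suppose it is jointly measurable, and put $B_n=\{x:f(\phi(x),x)\le n\}$. These Borel sets cover $X$. Since $\mu_y$ is carried by $\phi^{-1}(y)$, we have $\mu_y(B_n)\le n\kappa_y(X)<\infty$.
\end{proof}

Without joint measurability, Theorems \ref{CHthm} and \ref{main} give two different ways for the answer to Problem~\ref{mainprob} to be no. We do not know whether both can be avoided.

\begin{prob}
Is it consistent that every orthogonality preserving kernel of $\sigma$-finite measures is separated by a universally measurable map?
\end{prob}

\end{document}
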